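\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}

\def\P{\mathcal{P}}
\def\Q{\mathcal{Q}}
\def\B{\mathcal{B}}
\def\E{\mathbb{E}}
\def\eu{\mathrm{e}}
\DeclareMathOperator{\Li}{Li}

\begin{document}

\title{The second term for the number of linear extensions\\
of the Boolean lattice via deletion recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\B_n$ be the lattice of subsets of an $n$-element set.
Listing the subsets by increasing size gives $\prod_k\binom nk!$
linear extensions of $\B_n$. Brightwell and Tetali proved that the
number of all linear extensions is larger by a factor of at most
$\exp(O(2^n\log n/n))$. We prove that this factor equals
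$$\exp\left(\frac{\pi^2}{3}\cdot\frac{2^n}{n}
+O\left(\frac{2^n\log n}{n^2}\right)\right).$$
The result follows from two explicit bounds for posets partitioned
into antichains.
\end{abstract}

\section{Introduction}

Let $e(\P)$ be the number of linear extensions of a finite poset $\P$,
and let $\B_n$ be the poset of subsets of $\{1,\ldots,n\}$ ordered by
inclusion. All logarithms are natural.

The problem of estimating $e(\B_n)$ goes back to Stanley. Sha and
Kleitman \cite{SK} found $\log e(\B_n)$ up to an error $O(2^n)$.
Brightwell and Tetali \cite{BT}, using Kahn's entropy method, proved that
\begin{equation}\label{BT}
0\leqslant \log e(\B_n)-\sum_{k=0}^n\log\binom nk!
\leqslant O\left(\frac{2^n\log n}{n}\right).
\end{equation}
See also \cite{Br} and the survey \cite{CP}. As far as we know, the
upper bound has not been improved since, and the order of magnitude of
the difference in \eqref{BT} has remained open. We find its asymptotics.

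\begin{theorem}\label{main}
As $n\to\infty$,
$$
\log e(\B_n)=\sum_{k=0}^n\log\binom nk!+\frac{\pi^2}{3}\cdot\frac{2^n}{n}
+O\left(\frac{2^n\log n}{n^2}\right).
$$
\end{theorem}

This is a consequence of two general inequalities, for which we need
some notation. Let $\P=A_0\sqcup\ldots\sqcup A_h$ be an arbitrary
partition into non-empty antichains, and put $N_k=|A_k|$. For $k<h$ let
$G_k$ be the bipartite graph of comparable pairs between $A_k$ and
$A_{k+1}$. Let $u_k$ and $d_k$ be the largest degrees in $G_k$ of the
vertices of $A_k$ and of $A_{k+1}$, respectively. Recall that
$\Li_2(\theta)=\sum_{i\geqslant1}\theta^i/i^2$, so that $\Li_2(1)=\pi^2/6$.

\begin{theorem}\label{lower}
Put $g_h=0$, and for $k=h-1,\ldots,0$ put
$$
\theta_k=\frac{N_{k+1}-u_k}{N_{k+1}\eu^{g_{k+1}}+1},\qquad
g_k=\frac{\Li_2(\theta_k)}{d_k+1+N_k/N_{k+1}}.
$$
Then
\begin{equation}\label{low}
\log\frac{e(\P)}{\prod_k N_k!}\geqslant\sum_{k<h}N_kg_k.
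\end{equation}
\end{theorem}

\begin{theorem}\label{upper}
Suppose that for every $k<h$ the graph $G_k$ is biregular,
$d_k\geqslant2$, and the smaller end of each edge of $G_k$ lies in $A_k$.
Let $\lambda_k$ be a positive integer such that any two elements of
$A_k$ have at most $\lambda_k$ common neighbours in $G_k$. Then
\begin{equation}\label{up}
\log\frac{e(\P)}{\prod_k N_k!}\leqslant\sum_{k<h}\frac{N_k}{d_k-1}
\left(\frac{\pi^2}{6}+\frac{\lambda_k}{u_k}
\log\frac{3u_k^2d_k|\P|}{N_k}\right).
\end{equation}
\end{theorem}

The method comes from the paper of Bochkov and Petrov \cite{BP}. They
bound $e(\P)$ on both sides by explicit products, checking by convexity
that the products withstand the deletion of one element of an antichain.
In particular they show that the left side of \eqref{low} is non-negative
for every partition into antichains. We obtain \eqref{low} by running
their induction with antichains which meet two consecutive parts. For
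\eqref{up} we first separate the graphs $G_k$ from each other. Then we
run an induction of the same kind in each graph, with a product that
has one factor for every vertex.

\section{Convexity lemmata}

In this section $G$ is a bipartite graph with non-empty parts $A$ and
$A'$ of sizes $N$ and $N'$. For $W\subset A$ we denote by
$\partial W\subset A'$ the set of vertices with a neighbour in $W$.

The first proposition serves the lower bound. The function $T$ in it is
suggested by the hook formula for rooted trees \cite[\S5.1.4]{K}.

\begin{proposition}\label{sub}
Let $u$ and $d$ be the largest degrees in $A$ and in $A'$, and let
$b\geqslant0$ be real. Define $T$ on the subsets of $A$ by
$T(\varnothing)=1$ and
\begin{equation}\label{T}
(|W|+|\partial W|+b)\,T(W)=\sum_{x\in W}T(W-x),\qquad W\ne\varnothing.
\end{equation}
Put $\theta=(N'-u)/(N'+b+1)$ and $g=\Li_2(\theta)/(d+1+N/N')$. Then
every set $R\subset A$ of size $r$ satisfies
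\begin{equation}\label{Tbound}
T(R)\prod_{m=1}^r(m+N'+b)\geqslant r!\,\eu^{gr}.
\end{equation}
\end{proposition}

\begin{proof}
For non-empty $W\subset A$ put
$$\eta(W)=\frac{N'-|\partial W|}{|W|+N'+b}\in[0,1).$$
This quantity does not increase when $W$ grows. Iterating \eqref{T}, we
write the left side of \eqref{Tbound} as the sum of the products
$\prod_{m=1}^r(1-\eta(\{x_1,\ldots,x_m\}))^{-1}$ over all orderings
$x_1,\ldots,x_r$ of $R$.

Let $t_x$, $x\in A$, be independent and uniform in $[0,1]$, and let
$W_x=\{y\in A:t_y\leqslant t_x\}$. By monotonicity of $\eta$ and
Jensen's inequality, our sum equals
$$
r!\;\E\prod_{x\in R}\frac1{1-\eta(W_x\cap R)}
\geqslant r!\,\exp\sum_{x\in R}\E\log\frac1{1-\eta(W_x)}.
$$
It remains to show that each expectation on the right is at least $g$.

Fix $x$ and condition on $t_x=t$. At least $N'-u$ vertices $v\in A'$
are not adjacent to $x$. For each of them the event
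$v\notin\partial W_x$ has probability at least $(1-t)^d$. Given this
event, the expectation of $|W_x|$ is at most $1+Nt$. By convexity of
$1/s$ we get
$$
\E\bigl(\eta(W_x)\mid t_x=t\bigr)\geqslant
\frac{(N'-u)(1-t)^d}{N'+b+1+Nt}\geqslant
\frac{\theta(1-t)^d}{1+Nt/N'}\geqslant\theta(1-t)^\beta,
$$
where $\beta=d+N/N'$. The function $-\log(1-s)$ is convex and
increasing, so
$$
\E\log\frac1{1-\eta(W_x)}\geqslant\int_0^1\log\frac{1}{1-\theta(1-t)^\beta}\,dt
=\sum_{i\geqslant1}\frac{\theta^i}{i(i\beta+1)}
\geqslant\frac{\Li_2(\theta)}{\beta+1}=g.
$$
\end{proof}

The second proposition is the main step of the upper bound. Its proof
uses a sum of a function of the current degrees and a symmetrization
over pairs of vertices. These devices are familiar from Shearer's bound
for triangle-free graphs \cite{Sh}.

\begin{proposition}\label{super}
Suppose that all degrees in $A$ equal $u$, all degrees in $A'$ equal
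$d\geqslant2$, and any two vertices of $A$ have at most $\lambda$
common neighbours, where $\lambda$ is a positive integer. Let
$0<\delta\leqslant u^{-2}$, and put
$\kappa(W)=\frac{N}{N'}|\partial W|-|W|$. Then there is a function
$\Phi\geqslant1$ on the subsets of $A$ such that
\begin{equation}\label{Phistep}
\sum_{x\in A\setminus W}\Phi(W+x)\leqslant(\kappa(W)+\delta N)\,\Phi(W)
\end{equation}
for all $W\subset A$, and
\begin{equation}\label{Phi0}
\log\Phi(\varnothing)\leqslant\frac N{d-1}
\left(\frac{\pi^2}6+\frac\lambda u\log\frac1\delta\right).
\end{equation}
\end{proposition}

\begin{proof}
The function $f(c)=-\log c/(1-c)$ is positive and decreasing on
$(0,1)$, and $\int_0^1f=\pi^2/6$. Put
$$
\gamma_j=\log(1/\delta)\quad(j\leqslant0),\qquad
\gamma_j=f(j/u)\quad(1\leqslant j\leqslant u-1).
$$
If $u\geqslant2$, then $\gamma_0\geqslant2\log u\geqslant\gamma_1$. So
the sequence $(\gamma_j)$ is non-negative and non-increasing.

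Given $W$ and $x\in A\setminus W$, let $j_x$ be the number of neighbours
of $x$ in $\partial W$. Put $D=u(d-1)$ and define
$$
\Phi(W)=\prod_{x\in A\setminus W}
\exp\left(\frac1D\sum_{i=j_x}^{u-1}\gamma_{i-\lambda+1}\right).
$$
For $W=\varnothing$ each inner sum is at most
$\lambda\gamma_0+\sum_{j=1}^{u-1}f(j/u)\leqslant\lambda\gamma_0+u\pi^2/6$.
This proves \eqref{Phi0}.

Now fix $W$. Count the edges incident to $\partial W$ and use
$Nu=N'd$. This gives
\begin{equation}\label{kappa}
\kappa(W)=\sum_{x\in A\setminus W}j_x/u.
\end{equation}
If $j_x=u$, then $\Phi(W+x)/\Phi(W)=1=j_x/u$. Let $X$ be the set of the
remaining vertices of $A\setminus W$. For $x\in X$ put
$\alpha_x=1-j_x/u>0$ and $s_x=\gamma_{j_x}$. The number
$\eu^{-\alpha_xs_x}$ equals $j_x/u$ if $j_x>0$, and equals $\delta$ if
$j_x=0$. In view of \eqref{kappa}, inequality \eqref{Phistep} will
follow from
\begin{equation}\label{goal}
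\sum_{x\in X}\left(\frac{\Phi(W+x)}{\Phi(W)}-\eu^{-\alpha_xs_x}\right)\leqslant0.
\end{equation}

For distinct $x,y\in X$ let $\mu_{xy}=\mu_{yx}\leqslant\lambda$ be the
number of their common neighbours outside $\partial W$, and let
$\mu_{xx}=0$. All $d$ neighbours of a vertex of $A'\setminus\partial W$
lie in $X$, hence
$$\sum_{y\in X}\mu_{xy}=(u-j_x)(d-1)=D\alpha_x.$$
When $x$ is added to $W$, its own factor, which is at least $1$,
disappears from $\Phi$. For $y\in X-x$ the number $j_y$ grows by
$\mu_{xy}$, so the inner sum of $y$ loses $\mu_{xy}$ terms. Their indices
$i-\lambda+1$ do not exceed $j_y$, thus each of these terms is at least
$s_y$. By Jensen's inequality,
$$
\frac{\Phi(W+x)}{\Phi(W)}\leqslant
\exp\left(-\frac1D\sum_{y\in X}\mu_{xy}s_y\right)
\leqslant\sum_{y\in X}\frac{\mu_{xy}}{D\alpha_x}\,\eu^{-\alpha_xs_y}.
$$
Consequently the left side of \eqref{goal} is at most
$$
\sum_{x,y\in X}\frac{\mu_{xy}}D\cdot
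\frac{\eu^{-\alpha_xs_y}-\eu^{-\alpha_xs_x}}{\alpha_x}
=\sum_{\{x,y\}\subset X}\frac{\mu_{xy}}D\int_{s_y}^{s_x}
\left(\eu^{-\alpha_xs}-\eu^{-\alpha_ys}\right)ds.
$$
The integral is symmetric in $x$ and $y$, so we may assume that
$j_x\leqslant j_y$. Then $s_x\geqslant s_y\geqslant0$ and
$\alpha_x\geqslant\alpha_y$, and the integral is non-positive.
\end{proof}

\section{Lower bound}

Subsets of $\P$ carry the induced order, and $e(\varnothing)=1$. As in
\cite{BP}, the induction rests on the following fact. It comes from
\cite{EHS}; a short proof by shifting the labels along a greedy chain is
given in \cite[Section 3]{BP}.

\begin{theorem*}[Deletion inequality]
If $F$ is an antichain in a finite poset $\Q$, then
\begin{equation}\label{step}
e(\Q)\geqslant\sum_{x\in F}e(\Q-x).
\end{equation}
\end{theorem*}

\begin{proof}[Proof of Theorem \ref{lower}]
Put $A_{>k}=\bigcup_{i>k}A_i$ and $C_k=\prod_{i>k}N_i!\,\eu^{g_iN_i}$.
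We show by downward induction on $k$ that
\begin{equation}\label{ind}
e(R\cup A_{>k})\geqslant C_k\,|R|!\,\eu^{g_k|R|}
\qquad\text{for all }R\subset A_k.
\end{equation}
The case $k=0$, $R=A_0$ is the theorem. For $k=h$ both sides equal $|R|!$.

Let $k<h$, and assume \eqref{ind} for $k+1$. We use the notation of
Proposition \ref{sub} for the graph $G_k$, with $N'=N_{k+1}$ and
$b=N'(\eu^{g_{k+1}}-1)$. Then $\theta=\theta_k$ and $g=g_k$. Write $s!$
for $\Gamma(s+1)$. We claim that
\begin{equation}\label{two}
e(W\cup V\cup A_{>k+1})\geqslant C_k\,\frac{(|W|+|V|+b)!}{(N'+b)!}\,T(W)
\end{equation}
whenever $W\subset A_k$ and $\partial W\subset V\subset A_{k+1}$.

We prove this by induction on $|W|+|V|$. First let $W=\varnothing$.
Since $i\eu^{g_{k+1}}\leqslant i+b$ for $i\leqslant N'$, inequality
\eqref{ind} for $k+1$ gives
$$
e(V\cup A_{>k+1})\geqslant C_k\prod_{i=|V|+1}^{N'}\frac1{i\eu^{g_{k+1}}}
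\geqslant C_k\,\frac{(|V|+b)!}{(N'+b)!}.
$$
Now let $W\ne\varnothing$. The set $F=W\cup(V\setminus\partial W)$ is an
antichain, and deleting any of its elements preserves the condition
$\partial W\subset V$. By \eqref{step} and the induction hypothesis, the
left side of \eqref{two} is at least
$$
C_k\,\frac{(|W|+|V|+b-1)!}{(N'+b)!}
\left(\sum_{x\in W}T(W-x)+(|V|-|\partial W|)\,T(W)\right).
$$
By \eqref{T} the bracket equals $(|W|+|V|+b)T(W)$, and \eqref{two} follows.

Finally take $W=R$ and $V=A_{k+1}$ in \eqref{two} and apply
\eqref{Tbound}. This gives \eqref{ind} for $k$.
\end{proof}

\section{Upper bound}

To separate the graphs $G_k$ we split every coordinate of the order
polytope in two. One copy inherits the upper constraints, and the other
inherits the lower ones.

\begin{lemma}\label{split}
Let $I$ be a finite set, and let $E$ be a set of ordered pairs of
distinct elements of $I$. Let $S>0$, $c\geqslant0$, and $\ell_x>0$ for
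$x\in I$. Then the volume of the set
$$\{z\in[0,S]^I:\ z_x\leqslant z_y+c\text{ for all }(x,y)\in E\}$$
is at most
$$
\prod_{x\in I}\frac1{\eu\ell_x}\cdot
\int\exp\left(\sum_{x\in I}\frac{p_x-q_x}{\ell_x}\right)dp\,dq.
$$
The integral is taken over all $p,q\in\mathbb R^I$ such that
$p_x\leqslant S$ and $q_x\geqslant0$ for $x\in I$, and
$p_x\leqslant q_y+c$ for $(x,y)\in E$.
\end{lemma}

\begin{proof}
Replace the variables $z_x$ by pairs $(p_x,q_x)$ one at a time. When it
is the turn of $z_x$, fix all other variables. The current integrand does
not depend on $z_x$, and the constraints involving $z_x$ read
$\alpha\leqslant z_x\leqslant\beta$ for some real $\alpha,\beta$. The
inequality $s\leqslant\eu^{s-1}$ yields
$$
\max(\beta-\alpha,0)\leqslant\ell_x\eu^{(\beta-\alpha)/\ell_x-1}
=\frac1{\eu\ell_x}\int_{-\infty}^{\beta}\int_\alpha^\infty
\eu^{(p_x-q_x)/\ell_x}\,dq_x\,dp_x.
$$
Multiply by the current integrand and integrate over the other variables.
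\end{proof}

For a bipartite graph $G$ as in Section 2 and for $S>0$ define
$$
J_G(S)=\frac1{N^N(N')^{N'}}\int\exp\left(\frac1N\sum_{x\in A}p_x
-\frac1{N'}\sum_{v\in A'}q_v\right)dp\,dq,
$$
where the domain is given by $p_x\leqslant S$, $q_v\geqslant0$, and
$p_x\leqslant q_v$ for all edges $xv$.

\begin{lemma}\label{J}
Under the assumptions of Proposition \ref{super},
$$
\log J_G(S)\leqslant\delta S+\frac N{d-1}
\left(\frac{\pi^2}6+\frac\lambda u\log\frac1\delta\right).
$$
\end{lemma}

\begin{proof}
For $v\in A'$ let $M_v(p)$ be the largest of $0$ and the numbers $p_x$
with $x$ adjacent to $v$. For $W\subset A$ and $t\geqslant0$ put
$$
J(W,t)=\int\exp\left(\frac1N\sum_{x\in A}p_x-\frac1{N'}\sum_{v\in A'}M_v(p)\right)
\prod_{x\in A\setminus W}\frac{dp_x}N.
$$
Here $p_x=t$ for $x\in W$, while the other coordinates, which we call
free, run over $(-\infty,t]$. Integrating out $q$ shows that
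$J_G(S)=J(\varnothing,S)$.

Write $\kappa=\kappa(W)$. The region where no free coordinate is
positive contributes $\eu^{-\kappa t/N}$ to $J(W,t)$. Outside this region
let $p_x=s>0$ be the largest free coordinate; ties have measure zero.
Lower the coordinates in $W$ from $t$ to $s$. Then $M_v$ decreases by
$t-s$ for $v\in\partial W$ and does not change for other $v$. So the
integrand is multiplied by $\eu^{\kappa(t-s)/N}$. We obtain the recurrence
$$
J(W,t)=\eu^{-\kappa t/N}\left(1+\frac1N\sum_{x\in A\setminus W}
\int_0^t\eu^{\kappa s/N}J(W+x,s)\,ds\right).
$$

Let us show that $J(W,t)\leqslant\eu^{\delta t}\Phi(W)$, by induction on
$|A\setminus W|$. For $W=A$ we have $J(A,t)=1$. For the step put
$\rho=\kappa/N+\delta$. The recurrence, inequality \eqref{Phistep} and
the bound $\Phi\geqslant1$ give
$$
J(W,t)\leqslant\eu^{-\kappa t/N}\,\Phi(W)
\left(1+\rho\int_0^t\eu^{\rho s}ds\right)=\eu^{\delta t}\Phi(W).
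$$
Now take $W=\varnothing$, $t=S$ and use \eqref{Phi0}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $S=|\P|$. The order-preserving maps $\P\to[0,S]$ form a polytope of
volume $e(\P)S^S/S!$, see \cite{St}. Keep only the order constraints
given by the edges of the graphs $G_k$, and apply Lemma \ref{split} with
$c=0$ and $\ell_x=N_k$ for $x\in A_k$.

The resulting integral factorizes. The variables $q$ on $A_0$ give
$N_0^{N_0}$, and the variables $p$ on $A_h$ give $N_h^{N_h}\eu^S$. For
$k<h$, the variables $p$ on $A_k$ together with the variables $q$ on
$A_{k+1}$ give $N_k^{N_k}N_{k+1}^{N_{k+1}}J_{G_k}(S)$. The factor in front
of the integral is $\eu^{-S}\prod_kN_k^{-N_k}$. Hence
$$
e(\P)\leqslant\frac{S!}{S^S}\prod_kN_k^{N_k}\prod_{k<h}J_{G_k}(S)
\leqslant\prod_kN_k!\prod_{k<h}J_{G_k}(S).
$$
The last inequality holds because $S!\prod_k(N_k^{N_k}/N_k!)$ is one of
the terms in the multinomial expansion of $(N_0+\ldots+N_h)^S=S^S$.

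Apply Lemma \ref{J} to $G_k$ with
$\delta=N_k/(Su_k^2d_k)\leqslant u_k^{-2}$. Since
$\delta S\leqslant\frac{N_k}{d_k-1}\cdot\frac{\lambda_k}{u_k}\log3$, we
arrive at \eqref{up}.
\end{proof}

\section{Comparison of the bounds}

For the Boolean lattice the right sides of \eqref{low} and \eqref{up}
agree up to a factor $1+O(\log n/n)$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $A_k$ consist of the $k$-element subsets. Then $N_k=\binom nk$,
$u_k=n-k$ and $d_k=k+1$. Two distinct $k$-sets lie in at most one
$(k+1)$-set, so we may take $\lambda_k=1$. Call $k$ \emph{central} if
$n/4\leqslant k\leqslant3n/4$. By Hoeffding's inequality the sum of
$N_k$ over non-central $k$ is at most $2^{n+1}\eu^{-n/8}$. Since
$\sum_{k=0}^nN_k/(k+1)=(2^{n+1}-1)/(n+1)$, we have
\begin{equation}\label{sum}
\sum_{k\text{ central}}\frac{N_k}{k+1}=\frac{2^{n+1}}n+O\left(\frac{2^n}{n^2}\right).
\end{equation}

Consider \eqref{low}, all of whose terms are non-negative. For central
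$k$ we have $0\leqslant g_{k+1}\leqslant2/d_{k+1}$, and $N_{k+1}$ is
exponentially large. Thus $1-\theta_k=O(1/n)$. For
$0<\varepsilon\leqslant1$,
$$
\frac{\pi^2}6-\Li_2(1-\varepsilon)=\int_0^\varepsilon\frac{-\log c}{1-c}\,dc
\leqslant\int_0^\varepsilon(1-\log c)\,dc=\varepsilon(2-\log\varepsilon).
$$
Also $N_k/N_{k+1}=O(1)$. Therefore, uniformly in central $k$,
$$N_kg_k=\frac{N_k}{k+1}\left(\frac{\pi^2}6+O\left(\frac{\log n}n\right)\right).$$
Together with \eqref{sum} this gives the lower estimate.

For the upper estimate remove the empty set from $\B_n$. This changes
neither the number of linear extensions nor $\prod N_k!$, and now
$d_k\geqslant2$ in all remaining graphs. By \eqref{up},
$$
\log\frac{e(\B_n)}{\prod_kN_k!}\leqslant\sum_{k=1}^{n-1}\frac{N_k}k
\left(\frac{\pi^2}6+\frac{\log(3n^3)+\log(2^n/N_k)}{n-k}\right).
$$
The non-central terms add up to $O(n2^n\eu^{-n/8})$. For central $k$ we
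have $1/k=(1+O(1/n))/(k+1)$ and $k(n-k)\geqslant3n^2/16$. Moreover,
$\sum_kN_k\log(2^n/N_k)\leqslant2^n\log(n+1)$ by concavity of the
logarithm. So by \eqref{sum} the whole sum is
$\pi^22^n/(3n)+O(2^n\log n/n^2)$.
\end{proof}

The entropy of the symmetric binomial distribution is
$\frac12\log(\pi\eu n/2)+O(n^{-2})$, see \cite{JS}. With Stirling's
formula this turns Theorem \ref{main} into
$$
\frac{\log e(\B_n)}{2^n}=n\log2-\frac12\log\frac{\pi n}2-\frac32
+\frac{\pi^2}{3n}+O\left(\frac{\log n}{n^2}\right).
$$

The dependence on $\lambda_k$ in \eqref{up} cannot be dropped. Take the
extremal poset of \cite{BT}: a disjoint union of $N/d$ complete bipartite
orders with $d+d$ elements. It has $(2N)!\binom{2d}d^{-N/d}$ linear
extensions, so the left side of \eqref{up} equals
$\frac N{2d}(\log d+O(1))-O(\log N)$. Thus the logarithm in \eqref{BT} is
really present for some regular posets.

The constant $\pi^2/6$ is known from random models. A random bipartite
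order with parts of sizes $N,N'\to\infty$ and fixed density $p$ has on
average $(1+o(1))N!\,N'!\prod_{i\geqslant1}(1-(1-p)^i)^{-1}$ linear
extensions, see \cite{Br94}. The logarithm of the infinite product is
asymptotic to $\pi^2/(6p)$ as $p\to0$. The graph $G_k$ has density
$d_k/N_k$, so Theorem \ref{main} agrees with what random graphs of the
same densities would suggest.

Korsky \cite{Ko} found the same constant for Lipschitz functions on
sparse random graphs. He also considered the volume $V_n$ of the set of
functions $\{0,1\}^n\to\mathbb R$ which vanish at the origin and change
by at most $1$ along each edge of the cube. His bounds are
$(\pi^2/6+o(1))2^n/n\leqslant\log V_n\leqslant O(2^n\log n/n)$. Our lemmata
close this gap as well.

\begin{corollary*}
$\displaystyle\log V_n\leqslant\frac{\pi^2}6\cdot\frac{2^n}n
+O\left(\frac{2^n\log n}{n^2}\right)$.
\end{corollary*}

\begin{proof}
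Let the value at the origin run over $[n,n+1]$ instead of being $0$. We
get a subset of $[0,S]^N$ of volume $V_n$, where $N=2^n$ and $S=2n+1$.
Apply Lemma \ref{split} with $c=1$, all $\ell_x=1$, and $E$ the set of
ordered pairs of adjacent vertices. Substitute $p'_x=Np_x$ and
$q'_x=N(q_x+1)$, and relax the constraint $q'_x\geqslant N$ to
$q'_x\geqslant0$. This gives $V_n\leqslant J_G(NS)$, where $G$ is the
bipartite double cover of the cube. Now use Lemma \ref{J} with $u=d=n$,
$\lambda=2$ and $\delta=n^{-3}$.
\end{proof}

\begin{thebibliography}{00}

\bibitem{BP} I. A. Bochkov, F. V. Petrov. The bounds for the number of
linear extensions via chain and antichain coverings. Order 38 (2021),
pp. 323--328.

\bibitem{Br94} G. R. Brightwell. Linear extensions of random orders.
Discrete Math. 125 (1994), pp. 87--96.

\bibitem{Br} G. R. Brightwell. The number of linear extensions of ranked
posets. LSE CDAM Research Report 18 (2003).

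\bibitem{BT} G. R. Brightwell, P. Tetali. The number of linear extensions
of the Boolean lattice. Order 20 (2003), pp. 333--345.

\bibitem{CP} S. H. Chan, I. Pak. Linear extensions of finite posets.
arXiv:2311.02743.

\bibitem{EHS} P. H. Edelman, T. Hibi, R. P. Stanley. A recurrence for
linear extensions. Order 6 (1989), pp. 15--18.

\bibitem{JS} P. Jacquet, W. Szpankowski. Entropy computations via analytic
depoissonization. IEEE Trans. Inform. Theory 45 (1999), pp. 1072--1081.

\bibitem{K} D. E. Knuth. The Art of Computer Programming, vol. 3.
Addison-Wesley, 1973.

\bibitem{Ko} S. Korsky. Lipschitz functions on sparse graphs II.
Preprint (2026).

\bibitem{SK} J. Sha, D. J. Kleitman. The number of linear extensions of
subset ordering. Discrete Math. 63 (1987), pp. 271--278.

\bibitem{Sh} J. B. Shearer. A note on the independence number of
triangle-free graphs, II. J. Combin. Theory Ser. B 53 (1991), pp. 300--307.

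\bibitem{St} R. P. Stanley. Two poset polytopes. Discrete Comput. Geom. 1
(1986), pp. 9--23.

\end{thebibliography}
\end{document}
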